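\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\nn}{\nonumber}
\newcommand{\pa}{\partial}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\swap}{(m_1\leftrightarrow m_2)}

\title{Exact Soft Mass Kernels in Yukawa-Gauge Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the soft masses of Yukawa-gauge mediation for any number of
messengers with arbitrary masses, at second order in their Yukawa couplings
and exactly in the hidden sector correlators. Both the gaugino and the scalar
kernel are obtained in closed form. We prove that the scalar kernel is positive
and increasing, and we bound it sharply from both sides. This fixes the sign of
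the sfermion masses squared for entire classes of hidden sectors. The
cancellation behind gaugino screening is extended to an infinite family of
correlators. We also obtain the exact kernel of semi-direct gauge mediation.
\end{abstract}

\section{Introduction}

General gauge mediation (GGM) \cite{GGM,Buican} expresses the visible soft
masses through current correlators of the sector that breaks supersymmetry.
In most models the current is made of messenger fields, which learn about
supersymmetry breaking from a separate hidden sector (see \cite{Giudice} for a
review). If the two are weakly coupled, each soft mass is an integral of a
hidden sector correlator against a kernel that depends only on the messengers
\cite{GMGM}.

For superpotential couplings the kernels at zero momentum describe spurion
models, which are well understood \cite{Extraordinary,Marques}. In particular,
it was proven in \cite{GMGM} that at leading order these models have positive
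sfermion masses squared, bounded from below in terms of the gaugino mass. A
hidden sector with its own dynamics probes the kernels at all momenta. When it
is much lighter than the messengers, the operator product expansion gives the
scaling of the soft terms \cite{GMGM,GMHM}. Their coefficients and signs
require the kernels themselves.

The momentum dependence is essential in Yukawa-gauge mediation, formulated by
Galli and Mariotti \cite{GM} (see \cite{Kang,Trieste} for related models).
Here the messengers couple to a dynamical singlet without an $F$-term, so that
the spurion contribution is absent. For one messenger pair, \cite{GM} computed
the gaugino kernel and found that the gaugino mass is screened, in line with
\cite{Hamed}. The scalar kernel $S$ was evaluated numerically. Two Taylor
coefficients were given, and $S$ was reported to be positive and to grow
logarithmically. The status of semi-direct gauge mediation \cite{SemiDirect} is
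similar: its kernel is known through three Taylor coefficients and a numerical
fit at large momentum \cite{Argurio}. We are not aware of any later
determination of these functions.

In this paper we solve the problem analytically, for an arbitrary messenger
spectrum. Our main result is the closed form \eqref{Sexact} of the scalar
kernel, together with a representation of it that is manifestly positive and
increasing. We then use these two properties to determine the sign of the
sfermion masses with no assumption on the ratio between hidden and messenger
scales. At leading order in supersymmetry breaking, one scale hidden sectors in
which the singlet is free in the ultraviolet always give tachyons, while a
large class of Yukawa coupled hidden sectors always gives positive masses
squared. For the gaugino we find the kernel for general masses, and we show that
the cancellation between two graphs observed in \cite{Argurio,GM} is the first
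term of an identity valid to all orders in the antichiral singlet field.

Section \ref{setup} defines the models and identifies the correlators that can
contribute. Sections \ref{gaugino} and \ref{scalars} deal with the gaugino and
scalar masses, and the latter includes the application to semi-direct gauge
mediation. Section \ref{examples} contains three examples and section
\ref{conclu} our conclusions. The loop integrals are carried out in two
appendices.

\section{Setup for a general messenger sector}\label{setup}

We take $N$ pairs of messengers $\Phi_i,\tilde\Phi_i$ of charges $\pm1$ under a
visible $U(1)$ with coupling $g$, and a sfermion of unit
charge.\footnote{For a simple gauge group, $m_\lambda$ is multiplied by the
Dynkin index of $\Phi$, and $m_{sf}^2$ by this index times the quadratic
Casimir of the sfermion.} They interact with the hidden sector as
\begin{equation}\label{lagr}
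\mathcal L=\mathcal L_{vis}+\mathcal L_{hid}
+\int d^4\theta\,\big(\Phi_i^\dagger e^{V}\Phi_i+\tilde\Phi_i^\dagger e^{-V}\tilde\Phi_i\big)
+\Big(\int d^2\theta\;\tilde\Phi_i\,(m_i\delta_{ij}+\X_{ij})\,\Phi_j+h.c.\Big),
\end{equation}
where
\begin{equation}
\X_{ij}=\sum_n\lambda^n_{ij}X_n=x_{ij}+\sqrt2\,\theta\psi_{ij}+\theta^2F_{ij}\,.
\end{equation}
The chiral singlets $X_n$ belong to the hidden sector, which may be strongly
coupled. Their scalar expectation values have been absorbed in the mass matrix,
whose eigenvalues $m_i$ are positive and otherwise arbitrary. We impose
messenger parity, $\X_{ij}=\X_{ji}$, so that the messenger current $J$ has no
one point function in any background. Yukawa-gauge mediation is the case
$\langle F_{ij}\rangle=0$, but we do not need this restriction. We work at
leading order in $g$ and, except in section \ref{allorders}, at second order in
$\lambda$.

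Let us normalize the supercharges so that $Q^2x=F$, and set $Q^4=Q^2\bar Q^2$.
The two correlators that matter are, in Euclidean momentum space,
\begin{equation}\label{AB}
\begin{aligned}
A_{ij}(k^2)&=\langle Q^4\big(x_{ij}(k)\,x_{ij}^*(-k)\big)\rangle
=\langle F_{ij}F^*_{ij}\rangle+\dots\,,\\
B_{ij}(k^2)&=\langle Q^2\big(x_{ij}(k)\,x_{ji}(-k)\big)\rangle
=\langle F_{ij}x_{ji}+x_{ij}F_{ji}-\psi_{ij}\psi_{ji}\rangle\,,
\end{aligned}
\end{equation}
where the dots contain $\langle\psi\bar\psi\rangle$ and $\langle xx^*\rangle$.
We assume that they decay fast enough for the integrals over $k$ below to
converge.

To see why these appear, we recall the argument of \cite{GMGM}. The gaugino and
scalar masses are linear in $\langle Q^2(JJ)\rangle$ and
$\langle Q^4(JJ)\rangle$ respectively \cite{Buican}. Integrating out the
messengers turns $JJ$ into a functional of $\X$, on which the supercharges act.
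This functional is neutral under the $R$-symmetry of the messenger sector,
$R[\Phi]=R[\tilde\Phi]=1$ and $R[\X]=0$. Its quadratic part therefore contains
only $xx$, $x^*x^*$, $xx^*$, $\psi\bar\psi$ and $FF^*$. Up to $Q$-exact terms,
the last two are derivatives of $xx^*$. Since $\bar Qx=Qx^*=0$, the scalar mass
depends only on $A_{ij}$, and the gaugino mass can depend only on
$\langle F_{ii}\rangle$, $B_{ij}$ and $\langle F_{ij}x^*_{ij}\rangle$. Each
kernel can thus be read off from a purely bosonic background.

The model of \cite{GM} has $N=1$, $\X=\lambda_xX$ and a coupling
$\lambda_oX\mathcal O$ to a hidden operator. In terms of the two point functions
$G_i$ of $\mathcal O$ defined there, at order $\lambda_o^2$,
\begin{equation}\label{dict}
A=\lambda_x^2\lambda_o^2\,(G_1-2G_3+G_6)\,,\qquad
B=2\lambda_x^2\lambda_o^2\,\frac{G_2^*-G_4^*}{k^2}\,,\qquad
\langle Fx^*\rangle\propto \frac{G_5^*}{k^2}\,.
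\end{equation}

In the examples, supersymmetry is broken by the $F$-terms of some holomorphic
parameters $\mu_I+\theta^2f_I$ of the hidden sector. Analytic continuation into
superspace \cite{Giudice2,Hamed} then gives, for a product $U$ of lowest
components,
\begin{equation}\label{spurion}
\langle Q^2U\rangle=\mathcal D\,\langle U\rangle_{f=0}+O(f^2)\,,\qquad
\langle Q^4U\rangle=\mathcal D\bar{\mathcal D}\,\langle U\rangle_{f=0}+O(f^3)\,,
\end{equation}
with $\mathcal D=\sum_If_I\,\pa/\pa\mu_I$.

Finally we introduce the kinematic variables. For a pair of masses $m_i,m_j$ we
define $\xi\geq0$, $a$ and $u_\pm$ by
\begin{equation}\label{kin}
\cosh\xi=\frac{k^2+m_i^2+m_j^2}{2m_im_j}\,,\qquad
a=\log\frac{m_i}{m_j}\,,\qquad u_\pm=\frac{\xi\pm a}{2}\,.
\end{equation}
Both $u_\pm$ are non-negative and increase with
$k^2=4m_im_j\sinh u_+\sinh u_-$. We will often use
\begin{equation}\label{Delta}
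\Delta=(1-z)m_i^2+zm_j^2+z(1-z)k^2\,,\qquad
\int_0^1\frac{dz}{\Delta}=\frac{\xi}{m_im_j\sinh\xi}\,.
\end{equation}

\section{Gaugino mass}\label{gaugino}

Consider a position dependent bosonic background $\M(y)=m+x(y)$,
$\bar\M(y)=m+x^\dagger(y)$ and $F(y)$, with $\M$ and $\bar\M$ treated as
independent matrices. At first order in $F$, the loop of one messenger scalar and
one messenger fermion gives
\begin{equation}\label{loop}
\mathcal V\,m_\lambda=4g^2\,\Tr\big[\Sigma\,\tilde\G\,F\,\G\big]\,.
\end{equation}
Here $\mathcal V$ is the spacetime volume, the trace runs over position and
flavor, and
\begin{equation}\label{props}
\G=\frac1{\hat p^2+\bar\M\M}\,,\qquad
\tilde\G=\frac1{\hat p^2+\M\bar\M}\,,\qquad
\Sigma=\tfrac12\,\mathrm{tr}_{spin}
\big(\M+\sigma\!\cdot\!\hat p\;\bar\M^{-1}\,\bar\sigma\!\cdot\!\hat p\big)^{-1},
\end{equation}
with $\hat p=-i\pa$ and $\sigma\!\cdot\!\hat p\,\bar\sigma\!\cdot\!\hat p=\hat p^2$.
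Our phase convention is such that a constant $F$ gives the minimal gauge
mediation value $g^2F/(8\pi^2m)$.

In appendix \ref{appG} we evaluate \eqref{loop} exactly when either $\M$ or
$\bar\M$ is constant:
\begin{align}
\M=m:\qquad&\mathcal V\,m_\lambda=\frac{g^2}{8\pi^2}\int d^4y\,\sum_i\frac{F_{ii}(y)}{m_i}
\qquad\text{for every }\bar\M(y)\,,\label{antihol}\\
\bar\M=m:\qquad&\mathcal V\,m_\lambda=4g^2\,\Tr\big[(\hat p^2+m\M)^{-3}\,mF\big]\,.\label{hol}
\end{align}
The first equation shows that the kernel of $\langle F_{ij}x^*_{ij}\rangle$
vanishes for all $m_i$ and $m_j$. Expanding the second to first order in $x$
gives the kernel of $B_{ij}$. We arrive at
\begin{equation}\label{mgaugino}
m_\lambda=\frac{g^2}{8\pi^2}\left[\sum_i\frac{\langle F_{ii}\rangle}{m_i}
-\sum_{i,j}\frac1{m_im_j}\int\frac{d^4k}{(2\pi)^4}\,L_{ij}(k^2)\,B_{ij}(k^2)\right],
\end{equation}
with
\begin{equation}\label{Lexact}
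L_{ij}=\frac{m_i^2m_j^2}{2}\int_0^1\frac{dz}{\Delta^2}
=\frac{\sinh^2u_++\sinh^2u_-}{2\sinh^2\xi}
+\frac{\xi\,\sinh u_+\sinh u_-}{\sinh^3\xi}\,.
\end{equation}
This kernel decreases from $1/2$ at $k=0$ to zero at infinity. For equal masses
it is $(1+\xi/\sinh\xi)/(4+k^2/m^2)$, the function given in section 3 of
\cite{GM}.

The correlator $B_{ij}$ vanishes at first order in supersymmetry breaking
\cite{mugeneral}. Indeed, for $f=0$ the chiral correlator
$\langle x(y)x(0)\rangle$ is independent of $y$ and factorizes, so that
\eqref{spurion} gives zero because $\langle x\rangle=0$. Hence, when
$\langle F\rangle=0$, no choice of masses and Yukawa matrices unscreens the
gaugino at this order, as expected from holomorphy \cite{Hamed,GMGM}.

On the basis of \cite{chiralmess}, it was suggested in \cite{GM} that chiral
messengers might avoid screening. Messengers that are chiral under a hidden
global symmetry, and all become massive through singlet expectation values, are
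a special case of \eqref{lagr}. For them the only term of first order in
supersymmetry breaking is the ordinary one, proportional to
$\langle F_{ii}\rangle$. The models of \cite{chiralmess} involve hidden gauge
interactions of the messengers and are not of the form \eqref{lagr}.

\subsection{Higher point functions}\label{allorders}

Equations \eqref{antihol} and \eqref{hol} hold to all orders in the background,
so they also control higher correlators of $\X$. A term in $m_\lambda$ must have
the $R$-charge of $F$. If it contains one component of $\X$ and $n$ components of
$\X^\dagger$, it must therefore be of the form $F\,(x^\dagger)^n$, and
\eqref{antihol} shows that its coefficient is zero. We conclude that
\emph{none of the correlators $\langle\X\,\X^\dagger\cdots\X^\dagger\rangle$
contributes to the gaugino mass}, at any momenta and at any order in
supersymmetry breaking. The cancellation of $G_5$ in \cite{GM} is the case
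$n=N=1$.

In the purely chiral sector, $R$-symmetry implies that $m_\lambda$ is $Q^2$ of a
functional of $x$ alone. This functional is fixed by its variation \eqref{hol},
and the contribution of all the $\langle\X\cdots\X\rangle$ sums up to
\begin{equation}\label{holall}
\mathcal V\,m_\lambda\big|_{chiral}=-2g^2\,\big\langle Q^2\,\Tr\,(\hat p^2+m^2+m\,x)^{-2}\big\rangle\,.
\end{equation}
The first correlator not covered by these two statements is
$\langle\X\X\X^\dagger\rangle$, of order $\lambda^3$.

\section{Scalar masses}\label{scalars}

The starting point is the GGM formula \cite{GGM}
\begin{equation}\label{GGMscalars}
m_{sf}^2=-g^4\int\frac{d^4p}{(2\pi)^4}\,\frac{\Omega(p^2)}{p^2}\,,\qquad
\Omega=C_0-4C_{1/2}+3C_1\,,
\end{equation}
where the $C_s$ are the two point functions of the components of the current
multiplet. By section \ref{setup} it takes the form
\begin{equation}\label{msf}
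m_{sf}^2=\frac{g^4}{(16\pi^2)^2}\sum_{i,j}\int\frac{d^4k}{(2\pi)^4}\,
\frac{S_{ij}(k^2)}{k^2}\,A_{ij}(k^2)\,,
\end{equation}
with $S$ normalized as in \cite{GM}. We find $S_{ij}$ by inserting $F_{ij}$ and
$F_{ij}^*$, with momentum $k$, in the messenger loop. The resulting two loop
integral is done in appendix \ref{appS}. In terms of
\begin{equation}
h(u)=u\coth u\,,\qquad
H(u)=\int_0^uh(t)\,dt=\frac{u^2+\Li_2(1-e^{-2u})}2\,,
\end{equation}
the answer is
\begin{equation}\label{Sexact}
\boxed{\;S_{ij}=16\sum_{\pm}\sinh^2u_\pm\left[2\coth\xi\,\big(H(\xi)-H(u_\pm)\big)
-\xi^2+u_\pm^2-\frac{\xi\,(\xi-u_\pm)}{\sinh^2\xi}\right].\;}
\end{equation}
Equations \eqref{mgaugino}, \eqref{Lexact}, \eqref{msf} and \eqref{Sexact} give
the complete gaugino and sfermion masses of \eqref{lagr} through order
$\lambda^2$. No expansion in the supersymmetry breaking scale or in ratios of
masses has been made.

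Two limits can be compared with the literature at once. As $k\to0$ one of the
$u_\pm$ vanishes, and
\begin{equation}\label{S0}
\frac{S_{ij}}{k^2}\;\to\;\frac{4}{m_i^2-m_j^2}\log\frac{m_i^2}{m_j^2}\,.
\end{equation}
With $A_{ij}=|\langle F_{ij}\rangle|^2(2\pi)^4\delta^4(k)$ this reproduces the
general spurion result, eq.~(4.4) of \cite{GMGM}. For equal masses we set
$r=k^2/m^2=4\sinh^2(\xi/2)$ and find
\begin{align}
S&=r\left[16\coth\xi\,\big(H(\xi)-H(\xi/2)\big)-6\xi^2-\frac{4\xi^2}{\sinh^2\xi}\right]\label{Sequal}\\
&=4r-\frac49r^2+\frac{19}{450}r^3+\frac8{11025}r^4+\dots\label{Sseries}
\end{align}
The first two coefficients are those of \cite{GM}. The next two will be checked
in section \ref{SDGM}.

\subsection{Positivity and bounds}\label{bounds}

The sign of \eqref{Sexact} is not evident, so we rewrite it. At fixed $\xi$, let
$W(u)$ be the square bracket in \eqref{Sexact} minus $u(\coth u-\coth\xi)$.
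Direct substitution gives $W(\xi)=W'(\xi)=0$. Using $h''+2h'\coth u=2$ we also
have
\begin{equation}
W''(u)=2-h''(u)-2h'(u)\coth\xi=2\,(\coth u-\coth\xi)\,h'(u)\,,
\end{equation}
and therefore $W(u)=\int_u^\xi dt\,(t-u)W''(t)$. The terms we subtracted add up
to
\begin{equation}
16\sum_\pm u_\pm\sinh^2u_\pm\,(\coth u_\pm-\coth\xi)
=\frac{16\,\xi\sinh u_+\sinh u_-}{\sinh\xi}=4k^2\int_0^1\frac{dz}\Delta\,.
\end{equation}
Setting $t=u+\tau$ we obtain
\begin{equation}\label{Spos}
S_{ij}=4k^2\int_0^1\frac{dz}{\Delta}+\omega(u_+,u_-)+\omega(u_-,u_+)\,,
\end{equation}
where
\begin{equation}\label{omega}
\omega(u,v)=32\int_0^vd\tau\;\tau\cdot\frac{\sinh u}{\sinh(u+\tau)}\cdot
\frac{\sinh u\,\sinh(v-\tau)}{\sinh(u+v)}\cdot h'(u+\tau)\,.
\end{equation}

The last three factors in \eqref{omega} are positive and non-decreasing in both
$u$ and $v$. For the two ratios this follows from their logarithmic derivatives,
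since $\coth$ is decreasing. For $h'$ it follows from $h'(0)=0$ and
$h''(u)=2(h(u)-1)/\sinh^2u>0$. As $u,v\to\infty$ the three factors tend to
$e^{-\tau}$, $e^{-\tau}/2$ and $1$. Hence $\omega$ increases from zero to
$16\int_0^\infty\tau e^{-2\tau}d\tau=4$. The first term in \eqref{Spos} also
increases with $k^2$. This proves that, for all messenger masses and all $k^2>0$,
\begin{equation}\label{bound}
\frac{dS_{ij}}{dk^2}>0\,,\qquad\qquad
4k^2\int_0^1\frac{dz}\Delta\;<\;S_{ij}\;<\;4k^2\int_0^1\frac{dz}\Delta+8\,.
\end{equation}
The lower bound is saturated as $k\to0$ and the upper one as $k\to\infty$, where
\begin{equation}\label{Slarge}
S_{ij}=8\log\frac{k^2}{m_im_j}+8+o(1)\,.
\end{equation}

The coefficient of the logarithm provides a further check. For $N=1$, modes with
$k\gg m$ give each of the two messenger scalars a soft mass
$\delta m^2=-\int\frac{d^4k}{(2\pi)^4}A/k^2$ \cite{GM}. This feeds into the
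sfermions through the two loop running
$dm_{sf}^2/d\log\mu=16g^4\delta m^2/(16\pi^2)^2$
\cite{MartinVaughn,PoppitzTrivedi}. Running from $k$ down to $m$ gives exactly
$8\log(k^2/m^2)$.

An immediate consequence of positivity concerns the bound
$m_{sf}^2\geq|m_\lambda|^2/N$, proven for spurions in \cite{GMGM}. The
disconnected part of $A_{ij}$ gives the spurion value of $m_{sf}^2$. At leading
order in $\lambda$ the bound therefore extends to every hidden sector whose
connected $A_{ij}$ are non-negative.

We will also need the fact that, for equal masses, $S/r$ is decreasing.
Differentiating \eqref{Sequal} gives
\begin{equation}\label{decr}
\sinh^2\xi\;\frac{d}{d\xi}\frac Sr
=16\int_{\xi/2}^\xi dt\,\big(h(\xi)-h(t)\big)-4\xi(\cosh\xi-1)
\leq\frac{10}9\xi^3-2\xi^3<0\,.
\end{equation}
Here we used $h(\xi)-h(t)\leq(\xi^2-t^2)/3$, which holds because
$h(u)\leq1+u^2/3$ implies $h''\leq2/3$.

\subsection{Semi-direct gauge mediation}\label{SDGM}

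In semi-direct gauge mediation one messenger pair is charged under a hidden
gauge group, with coupling $g_h$ and current correlators $C_s^h$. The sfermion
mass is \eqref{msf} with $A$ replaced by $g_h^4(C_0^h-4C^h_{1/2}+3C_1^h)$ and $S$
replaced by a kernel $K$ \cite{Argurio}. One extracts $K$ by inserting the hidden
$D$-term instead of $F$. As observed in \cite{GM}, this only reverses the sign of
one graph, the second term of $C_0$ in \eqref{Cs}. Thus
\begin{equation}\label{K}
K=S-4\kappa\,,\qquad
\kappa=k^2\int\frac{d^4l}{\pi^2}\frac{d^4p}{\pi^2}\frac1{p^2D_1D_2D_3D_4}\,,
\end{equation}
with the propagators \eqref{Ds} at equal masses. This scalar integral is known
\cite{Broadhurst}:
\begin{equation}\label{kite}
\begin{aligned}
\kappa&=\mathcal F(1)+\mathcal F(e^{-2\xi})-2\mathcal F(e^{-\xi})\,,\\
\mathcal F(t)&=6\,\Li_3(t)-4\log t\;\Li_2(t)-\log^2t\,\log(1-t)\,.
\end{aligned}
\end{equation}
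Equivalently, $\kappa$ and $d\kappa/d\xi$ vanish at $\xi=0$ and
\begin{equation}\label{kitepp}
\frac{d^2\kappa}{d\xi^2}=\frac{4\xi^2}{\sinh^2\xi}-\frac{\xi^2}{2\sinh^2(\xi/2)}\,.
\end{equation}
This gives
$\kappa=r-\frac{13}{72}r^2+\frac{97}{2700}r^3-\frac{5309}{705600}r^4+\dots$, and
with \eqref{Sseries}
\begin{equation}
K=\frac5{18}r^2-\frac{137}{1350}r^3+\frac{5437}{176400}r^4+\dots
\end{equation}
All three coefficients agree with eq.~(21) of \cite{Argurio}, which is an
independent test of \eqref{Sexact}.

We can now prove that $K$ is positive. By \eqref{bound},
$K/4>2\xi\tanh(\xi/2)-\kappa$. The right hand side vanishes at $\xi=0$ together
with its first derivative. Its second derivative is, with $u=\xi/2$,
\begin{equation}
\frac2{\cosh^2u}\left[1-\frac{u^2}{\sinh^2u}+u\,(u-\tanh u)\right]>0\,.
\end{equation}
At large momentum $\kappa\to6\zeta(3)$, so that
\begin{equation}
K=8\log r+8-24\zeta(3)+o(1)\,.
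\end{equation}
This replaces the numerical fit $14.4\log r-10.3$ of \cite{Argurio}.

\section{Examples and the sign of the scalar masses}\label{examples}

In this section there is one singlet, $\X_{ij}=\lambda_{ij}X$, with vanishing one
point functions. We work at order $f^2$, where $A_{ij}$ follows from the
supersymmetric propagator of $X$ through \eqref{spurion}.

\subsection{Example 1: one scale hidden sectors}

Suppose that the hidden sector depends on a single mass parameter
$\mu+\theta^2f$, and that $X$ becomes a free field in the ultraviolet.
Precisely, we assume that for $f=0$ the K\"all\'en-Lehmann representation reads
\begin{equation}\label{KL}
\langle XX^\dagger\rangle=\int\frac{d\rho(t)}{k^2+t|\mu|^2}\,,\qquad
\int d\rho(t)\log(2+t)<\infty\,,
\end{equation}
with $\rho$ independent of $\mu$ and not supported only at $t=0$. Unitarity makes
$\rho$ positive. The dynamics at the scale $\mu$ can be strongly coupled. Since
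\begin{equation}\label{total}
\pa_\mu\pa_{\bar\mu}\,\frac1{k^2+t|\mu|^2}
=\frac{d}{dk^2}\,\frac{t\,k^2}{(k^2+t|\mu|^2)^2}\,,
\end{equation}
the correlator $A_{ij}$ integrates to zero over $k^2$ and has no definite sign.
However, we can integrate by parts in \eqref{msf}. The second condition in
\eqref{KL} allows us to exchange the integrals, and the boundary terms vanish by
\eqref{bound}. We get
\begin{equation}\label{nogo}
m_{sf}^2=-\frac{g^4|f|^2}{(16\pi^2)^3}\sum_{i,j}|\lambda_{ij}|^2\int d\rho(t)
\int_0^\infty dk^2\,\frac{t\,k^2}{(k^2+t|\mu|^2)^2}\,\frac{dS_{ij}}{dk^2}\;<\;0\,.
\end{equation}
All such models have tachyonic sfermions at this order, whatever the messenger
spectrum. The simplest one is $W=\frac12(\mu+\theta^2f)X^2$.

\subsection{Example 2: Yukawa coupled hidden sectors}

Now couple a canonical $X$ to any number of canonical chiral fields $Y_I$,
\begin{equation}\label{WY}
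W=\frac12\sum_{I\neq J}y_{IJ}\,XY_IY_J+\frac12\sum_I(\mu_I+\theta^2f_I)\,Y_I^2\,.
\end{equation}
The wave function of $X$ runs logarithmically, so \eqref{KL} does not apply. At
order $y^2$, with cutoff $\Lambda$,
\begin{equation}
\langle XX^\dagger\rangle_{f=0}=\frac1{k^2}
+\frac1{32\pi^2k^2}\sum_{I\neq J}|y_{IJ}|^2\int_0^1dz\,\log\frac{\Delta_{IJ}}{\Lambda^2}\,,
\end{equation}
where $\Delta_{IJ}$ is \eqref{Delta} with masses $|\mu_I|$ and $|\mu_J|$. Applying
\eqref{spurion},
\begin{equation}
A_{ij}=\frac{|\lambda_{ij}|^2}{32\pi^2}\sum_{I\neq J}|y_{IJ}|^2\int_0^1dz\,
\frac{z(1-z)}{\Delta_{IJ}^2}
\left[\frac{|\mu_If_J-\mu_Jf_I|^2}{k^2}+(1-z)|f_I|^2+z|f_J|^2\right].
\end{equation}
This is positive at every momentum. By \eqref{bound}, at order $y^2f^2$ we have
$m_{sf}^2>0$ for all hidden and messenger masses.

The second example of \cite{GM}, for which only the gaugino mass was computed,
has $N=1$ and two hidden fields with $y_{12}=\lambda_o$, $\mu_I=m_0$ and $f_I=f$.
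Using \eqref{Slarge} and \eqref{Sseries} we find
\begin{equation}
m_{sf}^2\simeq\frac{g^4\lambda_x^2\lambda_o^2f^2}{(16\pi^2)^4}\times
\begin{cases}
\dfrac8{m_0^2}\Big(\log\dfrac{m_0^2}{m^2}+3\Big)\,,& m\ll m_0\,,\\[3mm]
\dfrac4{m^2}\log^2\dfrac{m^2}{m_0^2}\,,& m\gg m_0\,,
\end{cases}
\end{equation}
where the second line is the leading logarithm.

These results refer to the point $X=0$, whose stability is a separate question.
Take two fields with $\mu_I=m_0$ and real $f_\pm=(f_1\pm f_2)/2$. Their mass
eigenvalues are $\mu_\pm=m_0\pm\lambda_oX$, and the one loop potential at order
$f^2$ is
\begin{align}
V&=\frac1{32\pi^2}\left[f_+^2\log|\mu_+\mu_-|^2
+2f_-^2\int_0^1dz\,\log\big(z|\mu_+|^2+(1-z)|\mu_-|^2\big)\right]+\text{const}\nn\\
&=\frac{\lambda_o^2}{16\pi^2m_0^2}\left[\Big(\frac{f_-^2}3-f_+^2\Big)(\mathrm{Re}\,X)^2
+(f_+^2+f_-^2)(\mathrm{Im}\,X)^2\right]+\dots
\end{align}
The origin is a saddle for $f_1=f_2$, and a local minimum for $f_-^2>3f_+^2$. The
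class \eqref{WY} thus contains models with both a locally stable singlet and
positive sfermion masses squared.

\subsection{Example 3: mass mixing}

The toy model of \cite{GM} has $N=1$ and
$W=\lambda_oMXY+\frac12(m_0+\theta^2f)Y^2$. At order $\lambda_o^2$ the
supersymmetric propagator of $X$ is shifted by
$-\lambda_o^2M^2/[k^2(k^2+|m_0|^2)]$. Using \eqref{total} and integrating by
parts,
\begin{equation}
m_{sf}^2=\frac{g^4\lambda_x^2\lambda_o^2M^2f^2}{(16\pi^2)^3}
\int_0^\infty dk^2\,\frac{k^2}{(k^2+m_0^2)^2}\,\frac{d}{dk^2}\frac S{k^2}\,.
\end{equation}
By \eqref{decr} this is negative for every value of $m/m_0$. The term $4r$ of the
kernel drops out, and for $m\gg m_0$ the leading logarithm comes from the next
one,
\begin{equation}
m_{sf}^2\simeq-\frac49\,\frac{g^4\lambda_x^2\lambda_o^2}{(16\pi^2)^3}\,
\frac{M^2f^2}{m^4}\log\frac{m^2}{m_0^2}\,.
\end{equation}
The estimate $m_{sf}^2\propto-M^2f^2/(m^2m_0^2)$ of \cite{GM} was obtained by
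cutting off the integral at $k\sim m_0$, which misses this cancellation. Its sign
is confirmed, but the mass squared is smaller by a factor of order
$(m_0^2/m^2)\log(m^2/m_0^2)$.

\section{Conclusions}\label{conclu}

We have determined in closed form how the two point functions of hidden sector
singlets are converted into visible soft masses by weakly coupled messengers of
arbitrary masses. The scalar kernel reduces to the general spurion formula at
zero momentum and to the renormalization group logarithm at large momentum. It
is positive and increasing in between, and this was enough to settle the sign of
the sfermion masses in two broad classes of models. The same computation gives
the kernel of semi-direct gauge mediation. For the gaugino, we showed that every
correlator with a single chiral field and any number of antichiral ones drops
out.

Our mass formulas are of second order in the messenger Yukawa couplings, and the
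sign statements of section \ref{examples} are of leading order in $f$. They need
not survive when $f$ is comparable to the hidden masses squared, although
\eqref{msf} and \eqref{Sexact} remain valid there. It would be useful to compute
the kernel of $\langle\X\X\X^\dagger\rangle$, which is the only ingredient missing
from the gaugino mass at third order, and to extend the method of appendix
\ref{appS} to higgsed gauge groups.

\appendix

\section{The gaugino loop in a background}\label{appG}

We first take $\M=m$ and $\bar\M(y)$ arbitrary. Then
$m^{-1}\tilde\G=\G m^{-1}$, and inverting the fermion operator in \eqref{props}
gives $\Sigma=(1-\hat p_\mu\G\hat p_\mu)\,m^{-1}$. Hence
\begin{equation}
\Tr\big[\Sigma\tilde\G F\G\big]
=\Tr\big[(\G^2-\G\hat p_\mu\G\hat p_\mu\G)\,m^{-1}F\big]\,.
\end{equation}
The position operator commutes with the background, so that
$[\hat y_\mu,\G]=-2i\,\G\hat p_\mu\G$. Commuting once more,
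\begin{equation}
\G^2-\G\hat p_\mu\G\hat p_\mu\G=\frac18\,\big[\hat y_\mu,[\hat y_\mu,\G]\big]\,.
\end{equation}
The integral kernel of the right hand side is $(y-y')^2\G(y,y')/8$. At each order
in $x^\dagger$ the left hand side decays at least as the sixth power of the loop
momentum. Its kernel is therefore continuous, and the diagonal value is the limit
$y'\to y$. Only the leading singularity $\G\sim1/[4\pi^2(y-y')^2]$ survives this
limit. The result is $1/(32\pi^2)$ times the unit matrix, independently of the
background, which proves \eqref{antihol}.

Next we take $\bar\M=m$ and $\M(y)$ arbitrary. Now $\Sigma=\G m$ and
$m\tilde\G=\G m$, so that $\Tr[\Sigma\tilde\G F\G]=\Tr[\G^3mF]$. This is
\eqref{hol}. It equals $-\frac12$ times the variation of $\Tr\,\G^2$ under
$\delta x=F$, which gives \eqref{holall}.

To expand in $x$, write $\Tr\,\G^2=-\pa_t^2\,\Tr\log(\hat p^2+t+m^2+mx)$ at
$t=0$. The quadratic term of the logarithm is $-\frac12\sum m_im_jx_{ij}x_{ji}$
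times the bubble integral $-\frac1{16\pi^2}\int dz\log(\Delta+t)$. Therefore
\begin{equation}
\Tr\,\G^2\Big|_{x^2}=\frac1{32\pi^2}\sum_{i,j}m_im_j\int\frac{d^4k}{(2\pi)^4}\,
x_{ij}(k)\,x_{ji}(-k)\int_0^1\frac{dz}{\Delta^2}\,,
\end{equation}
and \eqref{mgaugino} follows. The closed form in \eqref{Lexact} is obtained by
acting with $-(\pa_{m_i^2}+\pa_{m_j^2})$ on \eqref{Delta}.

\section{Computation of the kernel $S_{ij}$}\label{appS}

We fix an ordered pair $(i,j)$, call its masses $m_1,m_2$, and choose units in
which $m_1m_2=1$, so that $m_{1,2}^2=e^{\pm a}$. We abbreviate $c=\cosh\xi$,
$s=\sinh\xi$ and $b=\cosh a$, so that $k^2=2(c-b)$, and we write $\int_l$ for
$\int d^4l/\pi^2$. The inverse propagators are
\begin{equation}\label{Ds}
\begin{aligned}
D_1&=l^2+m_1^2\,,&\qquad D_2&=(l-k)^2+m_2^2\,,\\
D_3&=(l-p)^2+m_1^2\,,& D_4&=(l-k-p)^2+m_2^2\,.
\end{aligned}
\end{equation}

\subsection*{The graphs}

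The field $F_{ij}$ mixes the scalars $\phi_j$ and $\tilde\phi_i^*$, which have the
same charge but enter $J$ with opposite signs. After averaging over the direction
of $k$, the coefficients of $|F_{ij}|^2$ in the current correlators are
\begin{align}
16\pi^2\,C_0&=\int_l\left[\frac2{D_1^2D_2D_3}-\frac1{D_1D_2D_3D_4}\right]+\swap\,,\nn\\
16\pi^2\,p^2C_{1/2}&=\int_l\frac{2\,p\cdot(p-l)}{D_1^2D_2D_3}+\swap\,,\label{Cs}\\
16\pi^2\,3p^2C_1&=\int_l\left[\frac{8D_3-2(2l-p)^2}{D_1^2D_2D_3}
-\frac{(2l-p)\cdot(2l-2k-p)}{D_1D_2D_3D_4}\right]+\swap\,.\nn
\end{align}
The terms with $D_1^2$ have both insertions on the same scalar line, and $8D_3$
is the seagull graph. For equal masses these are the graphs of appendix B of
\cite{GM}. All the integrals over $l$ converge. The numerators are
\begin{align}
2p\cdot(p-l)&=p^2+D_3-D_1\,,\qquad (2l-p)^2=2D_1+2D_3-4m_1^2-p^2\,,\nn\\
(2l-p)\cdot(2l-2k-p)&=D_1+D_2+D_3+D_4-4c-p^2\,.
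\end{align}
The four triangles produced by the last line are related by changes of variables
and by $m_1\leftrightarrow m_2$. Comparing \eqref{GGMscalars} with \eqref{msf} we
obtain
\begin{equation}\label{master}
-\frac{S}{4k^2}=\int_l\int_p\frac1{p^4}\,\frac1{D_1D_2}
\left[\Big(\frac{2m_1^2}{D_1}-1\Big)\frac1{D_3}+\frac c{D_3D_4}\right]+\swap\,.
\end{equation}

\subsection*{The integral over $p$}

The separate terms in \eqref{master} diverge at small $p$, so we replace $p^4$ by
$(p^2+\epsilon^2)^2$. The regulator will cancel. Let
\begin{equation}
d_1=D_1/m_1\,,\qquad d_2=D_2/m_2\,,\qquad\eta=\log(d_2/d_1)\,,\qquad
\ell=\log(D_1/m_1^2)\,.
\end{equation}
One Feynman parameter gives, as $\epsilon\to0$,
\begin{equation}\label{T1}
\int_p\frac1{(p^2+\epsilon^2)^2D_3}=\frac2{D_1}\log\frac{d_1}\epsilon-\frac\ell{l^2}\,,\qquad
\int_p\frac1{(p^2+\epsilon^2)^2D_3^2}=\frac2{D_1^2}\Big(\log\frac{d_1}\epsilon-1\Big),
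\end{equation}
where the second formula is $-\pa_{m_1^2}$ of the first. Combining $D_3$ and $D_4$
and using the second formula,
\begin{align}
\int_p\frac1{(p^2+\epsilon^2)^2D_3D_4}
&=\int_0^\infty\frac{d\alpha}{(d_1+\alpha d_2)^2}
\left[\log\frac{(d_1+\alpha d_2)^2}{\epsilon^2(1+\alpha e^\xi)(1+\alpha e^{-\xi})}-2\right]\nn\\
&=\frac1{D_1D_2}\left[\log\frac{d_1d_2}{\epsilon^2}
-h\Big(\frac{\xi+\eta}2\Big)-h\Big(\frac{\xi-\eta}2\Big)\right].
\end{align}
Thus $-S/(4k^2)=I_1+I_2+I_3$, with
\begin{align}
I_1&=\int_l\left[\frac{4m_1^2}{D_1^3D_2}-\frac2{D_1^2D_2}+\frac{2c}{D_1^2D_2^2}\right]
\log\frac{d_1}\epsilon+\swap\,,\label{I1}\\
I_2&=-2c\int_l\frac1{D_1^2D_2^2}\left[h\Big(\frac{\xi+\eta}2\Big)+h\Big(\frac{\xi-\eta}2\Big)\right],\\
I_3&=R+\swap\,,\qquad R=\int_l\frac{(l^2-m_1^2)\,\ell}{l^2D_1^2D_2}\,.
\end{align}

\subsection*{Auxiliary integrals}

We use the standard formula
\begin{equation}\label{feyn}
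\int_l\frac1{D_1^{\nu_1}D_2^{\nu_2}}=\frac{\Gamma(\nu_1+\nu_2-2)}{\Gamma(\nu_1)\Gamma(\nu_2)}
\int_0^1dz\,\frac{(1-z)^{\nu_1-1}z^{\nu_2-1}}{\Delta^{\nu_1+\nu_2-2}}
\end{equation}
and the variable $\alpha=e^{-a}z/(1-z)$, for which
$dz/\Delta=d\alpha/(1+2c\alpha+\alpha^2)$. The symmetry $\alpha\to1/\alpha$ gives
$\int dz\log\alpha/\Delta=0$.

When written in terms of $\alpha$, \eqref{feyn} shows that
$\int_le^{\nu\eta}/(d_1d_2)^2$ depends on the kinematics only through $\xi$. This
is the hidden symmetry familiar from the Wick-Cutkosky model \cite{WC}. The
distribution of $\eta$ can then be computed at $k=0$, $a=\xi$. There $\eta$ runs
from $-\xi$ to $\xi$, with $d\eta/dl^2=2s/(d_1d_2)$ and
$c-\cosh\eta=2s^2l^2/(d_1d_2)$. Hence, for any continuous function $\chi$,
\begin{equation}\label{measure}
\int_l\frac{\chi(\eta)}{D_1^2D_2^2}=\frac1{4s^3}\int_{-\xi}^\xi d\eta\,(c-\cosh\eta)\,\chi(\eta)\,.
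\end{equation}

The function $H$ enters through
\begin{align}
\int_0^1\frac{dz}z\log(1-z+ze^{2u})&=u^2+2H(u)\,,\\
s\int_0^\infty d\alpha\,\frac{\log(1+\alpha e^\beta)}{1+2c\alpha+\alpha^2}
&=\frac{\beta\xi}2+H\Big(\frac{\xi+\beta}2\Big)+H\Big(\frac{\xi-\beta}2\Big).
\end{align}
These are verified by differentiating in $u$ and $\beta$, both sides vanishing at
$u=0$ and $\beta\to-\infty$ respectively. Now observe that
\begin{equation}
\frac\Delta{m_1^2}=(1-z+ze^{2u_-})(1-z+ze^{-2u_+})\,,\qquad
\frac{\Delta}{(1-z)m_1^2}=\frac{(1+\alpha e^\xi)(1+\alpha e^{-\xi})}{1+\alpha e^a}\,.
\end{equation}
Setting $\delta=H(u_+)-H(u_-)$ and $n=2H(\xi)-H(u_+)-H(u_-)$, we get
\begin{align}
P_1&\equiv\int_0^1\frac{dz}z\log\frac\Delta{m_1^2}=\frac{\xi^2+a^2}2-2\delta\,,\qquad
P_2\equiv\int_0^1\frac{dz}{1-z}\log\frac\Delta{m_2^2}=\frac{\xi^2+a^2}2+2\delta\,,\nn\\
P_3&\equiv\int_0^1\frac{dz}\Delta\log\frac\Delta{(1-z)m_1^2}=\frac{n-a\xi/2}s\,.\label{Ps}
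\end{align}

\subsection*{The integrals $I_1$ and $I_2$}

Since $2l\cdot(l-k)=D_1+D_2-2c$, the square bracket in \eqref{I1} equals
\begin{equation}
\frac\pa{\pa l_\mu}\Big(\frac{l_\mu}{D_1^2D_2}\Big)-\frac1{D_1^2D_2}+\frac1{D_1D_2^2}\,.
\end{equation}
We integrate the first term by parts. The other two are odd under the exchange of
the two lines, so $\epsilon$ cancels and
\begin{equation}
I_1=\int_l\left[\frac{\eta-2}{D_1^2D_2}+\frac{2e^\eta}{D_1^2D_2^2}\right]+\swap\,.
\end{equation}
Differentiating \eqref{feyn} along $\nu_1+\nu_2=3$ gives
$\int_l\eta/(D_1^2D_2)=-\int dz\,(1-z)(1+\log\alpha)/\Delta$. The first term of
$I_1$ and its image therefore sum to
\begin{equation}
-\frac{3\xi}s-\int_0^1dz\,\frac{(1-2z)\log\alpha}\Delta
=-\frac{3\xi}s-\frac{2a^2-P_1-P_2}{k^2}\,,
\end{equation}
where we used $k^2(1-2z)=\Delta'+m_1^2-m_2^2$, with $\Delta'=d\Delta/dz$, and
integrated by parts. The rest of $I_1$, and $I_2$, follow from \eqref{measure}:
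\begin{align}
I_1&=\frac{\xi^2-a^2}{k^2}-\frac{3\xi}s+\frac{cs-\xi}{s^3}\,,\\
I_2&=-\frac{4c}{s^3}\int_0^\xi du\,u\cosh u\,\sinh(\xi-u)=-\frac c{s^3}\,(\xi^2s-\xi c+s)\,.
\end{align}
Their sum is
\begin{equation}\label{I12}
I_1+I_2=\frac{\xi^2-a^2}{k^2}-\frac{2\xi}s-\frac{c\,\xi^2}{s^2}\,.
\end{equation}

\subsection*{The integral $I_3$}

Set $t=l^2$ and let $z$ be the angular average of $t/D_2$. It is the smaller root
of $k^2z^2-(t+k^2+m_2^2)z+t=0$, so that
\begin{equation}
t=\frac{k^2z(z_0-z)}{1-z}\,,\qquad z_0=1+\frac{m_2^2}{k^2}\,,\qquad
D_1=\frac\Delta{1-z}\,,
\end{equation}
and $z$ increases from $0$ to $1$ with $t$. Writing
$(t-m_1^2)/(tD_1^2)=2/D_1^2-1/(tD_1)$ and integrating the first piece by parts,
\begin{equation}\label{R}
R=2\int_0^1dz\,\frac{(1-z)(1+\ell)}\Delta-e^{-a}\int z\,\ell\;d\log\frac t{D_1}\,.
\end{equation}
We reduce this with $2k^2(1-z)=\Delta'+2c-2e^{-a}$ and
\begin{equation}
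z\,d\log\frac t{D_1}=z_0\Big(d\log\frac t{D_1}-\frac{dz}z\Big)
+\frac{c\,\Delta'+2s^2}{k^2\Delta}\,dz\,.
\end{equation}
The latter follows from $k^2(z_0-z)=c+\Delta'/2$ and $\Delta'^2+4k^2\Delta=4s^2$.
The integrals that remain are
\begin{equation}
\int\ell\,d\log\frac t{D_1}=\frac{\pi^2}6\,,\quad
\int\ell\,\frac{dz}z=\frac{\pi^2}6+P_1\,,\quad
\int\ell\,\frac{\Delta'dz}\Delta=2a^2-P_2\,,\quad
\int\ell\,\frac{dz}\Delta=P_3\,.
\end{equation}
We obtain
\begin{equation}
k^2R=2k^2\int_0^1dz\,\frac{1-z}\Delta+(2ce^{-a}-1)P_1+(1-ce^{-a})(2a^2-P_2+2cP_3)\,.
\end{equation}
Under $m_1\leftrightarrow m_2$ we have $z\to1-z$, while $a$ and $\delta$ change
sign. Inserting \eqref{Ps},
\begin{equation}\label{I3}
k^2I_3=\frac{2k^2\xi}s+(3bc-2)\xi^2+(2-bc)a^2-\frac{4c(bc-1)}s\,n
+2c\sinh a\,\Big(2\delta-\frac{a\xi c}s\Big).
\end{equation}

\subsection*{The result}

Adding \eqref{I12} and \eqref{I3}, and using $k^2c=2s^2-2(bc-1)$, we find
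\begin{equation}
\frac S4=(bc-1)\left[\frac{4c}s\,n+a^2-3\xi^2-\frac{2\xi^2}{s^2}\right]
+s\sinh a\left[\frac{2a\xi c^2}{s^2}-\frac{4c}s\,\delta\right].
\end{equation}
Finally, $bc-1=\sinh^2u_++\sinh^2u_-$ and $s\sinh a=\sinh^2u_+-\sinh^2u_-$. The
coefficient of $\sinh^2u_\pm$ is simplified by
\begin{equation}
n\mp\delta=2\big(H(\xi)-H(u_\pm)\big)\,,\quad
a^2-3\xi^2\pm2a\xi=-4(\xi^2-u_\pm^2)\,,\quad
\xi\mp a=2(\xi-u_\pm)\,,
\end{equation}
and this gives \eqref{Sexact}.

\end{document}
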